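\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Oof}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\minor}{\preccurlyeq}
\newcommand{\wcol}{\operatorname{wcol}}
\renewcommand{\epsilon}{\varepsilon}

\title{Optimal Margins for the Uniform Quasi-Wideness of\\ Nowhere Dense Graph Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a graph from a nowhere dense class, every large vertex set contains $m$ vertices that are pairwise at distance greater than $d$ after a bounded number of vertices have been deleted. Kreutzer, Rabinovich and Siebertz proved that a set of size polynomial in $m$ is large enough. The known general bounds on the degree of this polynomial are exponential in $d$.

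We determine the degree for every nowhere dense class and every distance. It is an integer $e$ with $e\le\binom{\lfloor d/2\rfloor+\sigma}{\sigma}$, where $\sigma$ is the least number of deletions that suffices, and this inequality is tight. More generally, if $s\ge\sigma$ deletions are allowed, then the required size is $m\lceil m/(s+1)\rceil^{e-1}$. This holds up to a constant factor on classes of bounded expansion, and up to a factor $m^{o(1)}$, which cannot be avoided, on nowhere dense classes. For graphs that only exclude $K_t$ as a depth-$d$ minor we obtain the degree $2\binom{\lfloor d/2\rfloor+t-2}{t-2}$, which is optimal up to the factor~$2$.
\end{abstract}

\section{Introduction}

Many algorithms for domination problems start from the observation that $k$ vertices cannot dominate $k+1$ vertices which are pairwise far apart. A large sparse graph need not contain such vertices, as a star shows. It does contain them once a few vertices are deleted, and an algorithm can then branch on the deleted vertices. The cost of this approach depends on how many vertices must be deleted and on how large a set one has to start with. We study these two numbers on the nowhere dense classes of Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO10,NO11}.

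A graph $F$ is a \emph{depth-$r$ minor} of $G$, written $F\minor_r G$, if $G$ has pairwise disjoint subgraphs of radius at most $r$, one for each vertex of $F$, such that the subgraphs of adjacent vertices are joined by an edge.

\begin{definition}
A class $\C$ is \emph{nowhere dense} if for every $r$ there is $t$ such that $K_t\not\minor_r G$ for all $G\in\C$. It has \emph{bounded expansion} if for every $r$ the depth-$r$ minors of its members have bounded average degree.
\end{definition}

A vertex set is \emph{$d$-independent} if its elements are pairwise at distance greater than~$d$.

\begin{definition}
Fix $d\ge1$. An \emph{$(s,m)$-scattering} of a set $A\subseteq V(G)$ is a pair of sets $S\subseteq V(G)$ and $B\subseteq A\setminus S$ such that $|S|\le s$, $|B|\ge m$, and $B$ is $d$-independent in $G-S$. The \emph{margin} $N_\C(d,s,m)$ is the least $N$ such that every set of at least $N$ vertices in a graph from $\C$ has an $(s,m)$-scattering, or $\infty$ if there is no such $N$. The class $\C$ is \emph{uniformly quasi-wide} if for every $d$ there is $s$ such that $N_\C(d,s,m)<\infty$ for all~$m$.
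\end{definition}

Uniform quasi-wideness comes from finite model theory~\cite{Daw} and is equivalent to nowhere denseness~\cite{NO10,NO11}. It underlies algorithms for domination~\cite{DK}, kernelisation~\cite{Eick} and first-order model-checking~\cite{GKS}.

The original proof of the equivalence iterates Ramsey's theorem. Using stability theory, Kreutzer, Rabinovich and Siebertz~\cite{KRS} showed that on a nowhere dense class the margin is polynomial in $m$, and that $t$ deletions suffice if $K_t$ is excluded as a depth-$d$ minor. Their argument gives no bound on the degree. Pilipczuk, Siebertz and Toru\'nczyk~\cite{PST} obtained the degree $(4t+1)^{2dt}$, with fewer than $t$ deletions, if $K_t$ is excluded at depth $\lfloor 9d/2\rfloor$. Filtser et al.~\cite{FLMPP} recently simplified that proof and extended it to fat and induced minors, again with a degree exponential in the distance.

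More is known on classes of bounded expansion. Nadara et al.~\cite{Nad} bound the degree and the number of deletions in terms of the weak colouring number $\wcol_d$. This number can be as large as $\binom{d+k}{k}$ on graphs of treewidth $k$~\cite{GKRSS} and $\Omega(d^2\log d)$ on planar graphs~\cite{JM}. They also show that on graphs of treewidth $k$ the degree is at least $\binom{\lfloor d/2\rfloor+k}{k}$. At the other end of the range of $s$, Dvo\v{r}\'ak and Mnich~\cite{DM} proved that the margin is linear if $s$ is a fixed fraction of $m$.

\paragraph{Our contributions.}
Throughout the paper, $d\ge1$ and $r=\lfloor d/2\rfloor$. Our main result describes the margin of every nowhere dense class, for all values of $s$ and $m$ at once.

\begin{theorem}\label{thm:main}
Let $\C$ be a nowhere dense class that contains arbitrarily large graphs. There are integers $\sigma\ge0$ and $e$, depending only on $\C$ and $r$, with
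\[1\le e\le\binom{r+\sigma}{r},\]
such that the following holds for $\Phi(s,m):=m\,\lceil m/(s+1)\rceil^{e-1}$.
\begin{enumerate}
\item If $s<\sigma$, then $N_\C(d,s,m)=\infty$ for all $m\ge s+2$.
\item For every $\epsilon>0$ there is $c>0$ such that for all $s\ge\sigma$ and $m\ge1$,
\[\Phi(s,m)/c\;\le\; N_\C(d,s,m)\;\le\; c\cdot m^{\epsilon}\cdot\Phi(s,m).\]
If $\C$ has bounded expansion, then this also holds for $\epsilon=0$.
\end{enumerate}
Furthermore, for fixed $\C,d,\epsilon$ and a suitable $c$, a $(\sigma,m)$-scattering of a set $A$ with $|A|\ge cm^{e+\epsilon}$ in a graph $G\in\C$ can be computed in time $\Oof(|A|\cdot\|G\|)$, where $\|G\|=|V(G)|+|E(G)|$.
\end{theorem}

In particular, for every fixed $s\ge\sigma$ the margin is $m^{e+o(1)}$, and it is $\Theta(m^e)$ on classes of bounded expansion. Both $\sigma$ and $e$ are defined by explicit obstructions (Definitions~\ref{def:sigma} and~\ref{def:e}). The factor $m^\epsilon$ cannot be replaced by any fixed function of order $m^{o(1)}$ (Proposition~\ref{prop:sharp}). The upper bound on $e$ is attained on the most familiar sparse classes.

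\begin{corollary}\label{cor:classes}
Let $d\ge2$. For the following classes, $N_\C(d,s,m)=\Theta(\Phi(s,m))$ uniformly in $s\ge\sigma$ and $m$, and $e=\binom{r+\sigma}{r}$:
\begin{itemize}
\item the graphs of treewidth at most $k$, with $\sigma=k$;
\item the $K_t$-minor-free graphs for $t\ge3$, with $\sigma=t-2$;
\item the graphs embeddable in a fixed surface, with $\sigma=2$.
\end{itemize}
\end{corollary}

So the lower bound of~\cite{Nad} is the correct one. For example, the margin of planar graphs for $d=4$ and two deletions is $\Theta(m^6)$.

Our second result assumes a single excluded shallow minor and has constants that depend only on $d$, $t$ and the depth.

\begin{theorem}\label{thm:explicit}
Let $t\ge3$ and $j\ge1$, and let $b=\binom{r+t-2}{r}$. If $K_t\not\minor_{jd}G$ for all $G\in\C$, then
\[N_\C(d,t-2,m)=\Oof_{d,t,j}\big(m^{\frac{2j}{2j-1}\,b}\big),\]
and the scattering can be computed in time $\Oof_{d,t,j}(|A|\cdot\|G\|)$. If we only assume $K_t\not\minor_r G$ for all $G\in\C$, then $N_\C(d,t-2,m)=\Oof_{d,t}(m^{(2t-2)b})$.
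\end{theorem}

At the depth $d$ used in~\cite{KRS} the degree is $2b\le 2(r+1)^{t-2}$, and under the hypothesis of~\cite{PST} it is at most $\frac87b$. By Corollary~\ref{cor:classes}, no degree below $b$ is possible at any depth. Finally, polynomial margins need no sparsity assumption: it is enough that a single value of the margin is finite.

\begin{theorem}\label{thm:local}
Let $\C$ be any class of graphs and let $s\ge0$. If $t:=N_\C(d,s,s+2)$ is finite, then $N_\C(d,s,m)=\Oof_{d,s,t}\big(m^{(2t-2)\binom{r+s}{r}}\big)$.
\end{theorem}

The proofs in~\cite{KRS,PST,FLMPP} increase the distance in stages, and the degree is multiplied at every stage. We work with the final radius from the start. We repeatedly pass to a ball that contains a large part of the current set and delete its centre, until there is no such ball. Descending into balls is familiar from the splitter game~\cite{GKS} and is also used in~\cite{Ele}. That a bounded number of deletions makes all balls light is known from~\cite{NO16}. What we add are two ways of counting the descents. A lexicographic potential bounds their number by a binomial coefficient (Section~\ref{sec:spread}), and a recursively defined obstruction gives the exact number for each class (Section~\ref{sec:exact}). The link between the number of deletions and complete bipartite shallow minors goes back to~\cite{NO10}, and our lower bounds adapt ideas from~\cite{GKRSS,Nad}.

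\section{Bicliques and Spread Sets}\label{sec:spread}

\paragraph{Graphs.}
Graphs are finite and simple. We write $N_i^G(v)$ for the set of vertices at distance at most $i$ from $v$ in $G$, including $v$. The \emph{$k$-subdivision} of a graph is obtained by replacing every edge by a path of length $k+1$. For background we refer to~\cite{NObook}.

\paragraph{Bicliques and short models.}
An \emph{$(s,t)$-biclique} in $G$ consists of distinct vertices $x_1,\dots,x_s$, pairwise disjoint sets $Y_1,\dots,Y_t$ that avoid these vertices, and \emph{centres} $a_j\in Y_j$. We require that for all $i,j$ there is a path of length at most $r$ from $a_j$ to $x_i$ with all vertices except $x_i$ in $Y_j$. By deleting the vertices that lie on none of these paths, we may assume that $G[Y_j]$ is connected.

Let $F$ be a graph with $V(F)\subseteq V(G)$. A \emph{short model} of $F$ in $G$ is a family of pairwise disjoint sets $X_a\ni a$, for $a\in V(F)$, with two properties. Every vertex of $X_a$ is at distance at most $r$ from $a$ in $G[X_a]$. For every edge $aa'$ of $F$, the graph $G$ contains an $a$--$a'$ path of length at most $d$ that consists of a path in $X_a$ followed by a path in $X_{a'}$. A short model witnesses $F\minor_rG$.

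\begin{lemma}\label{lem:obstructions}\leavevmode
\begin{enumerate}
\item If $G$ contains an $(s+1,t)$-biclique or a short model of $K_t$, then some set of $t$ vertices of $G$ has no $(s,s+2)$-scattering.
\item If $t\ge2$ and $G$ contains a $(t-1,t)$-biclique, then $K_t\minor_rG$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $A$ be the set of centres of the biclique, or the vertex set of $K_t$, and let $|S|\le s$. Then $S$ meets at most $s$ of the sets $Y_j$, respectively $X_a$. In the case of the biclique it also misses some $x_i$. Hence the elements of $A$ whose sets avoid $S$ are pairwise at distance at most $d$ in $G-S$. A $d$-independent subset of $A$ therefore has at most $s+1$ elements.

(2) Let $Y_j$ contain only vertices of the paths from $a_j$, and use the branch sets $Y_1\cup\{x_1\},\dots,Y_{t-1}\cup\{x_{t-1}\}$ and $Y_t$.
\end{proof}

\begin{definition}\label{def:sigma}
For a class $\C$ with arbitrarily large graphs, $\sigma$ is the largest $s$ such that for every $t$ some graph in $\C$ contains an $(s,t)$-biclique.
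\end{definition}

By Lemma~\ref{lem:obstructions}(2), $\sigma$ is finite if $\C$ is nowhere dense. By Lemma~\ref{lem:obstructions}(1), it satisfies item~1 of Theorem~\ref{thm:main}. Conversely, if bicliques are excluded, then a bounded number of deletions can be reduced at the cost of a constant factor.

\begin{lemma}\label{lem:budget}
Suppose that $G$ contains no $(s+1,t)$-biclique, that $B$ is $d$-independent in $G-S$, and that $|B|\ge2^{|S|}\max(m,t)$. Then $B$ has an $(s,m)$-scattering in $G$.
\end{lemma}
\begin{proof}
For $a\in B$ let $\pi(a)$ be the set of $x\in S$ that can be reached from $a$ by a path of length at most $r$ with no other vertex in $S$. There is a set $B'\subseteq B$ of size at least $\max(m,t)$ on which $\pi$ has a constant value $S'$. The sets $N_r^{G-S}(a)$ for $a\in B'$ are pairwise disjoint, so together with $S'$ they give an $(|S'|,t)$-biclique. Hence $|S'|\le s$.

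Every path of length at most $d$ between distinct vertices of $B'$ contains a vertex of $S$. As $d\le2r+1$, this vertex is at distance at most $r$ along the path from one of the ends. The first vertex of $S$ seen from that end lies in $S'$. Thus $B'$ is $d$-independent in $G-S'$.
\end{proof}

\paragraph{Spread sets.}
A non-empty set $U\subseteq V(G)$ is \emph{$M$-spread} in $G$ if
\[|N_r^G(v)\cap U|\le|U|/M\qquad\text{for all }v\in V(G).\]
Note that this implies $|U|\ge M$. The next lemma is the source of the binomial coefficient in our bounds.

\begin{lemma}\label{lem:spread}
Let $s\ge0$ and $t\ge1$, and suppose that $G$ contains no $(s+1,t)$-biclique. Let $b=\binom{r+s}{r}$ and $\gamma=2t(r+1)(s+1)^2$. If $M\ge1$ and $A\subseteq V(G)$ has size at least $(2\gamma^rM)^b$, then there are a set $S$ with $|S|\le s$ and a set $U\subseteq A\setminus S$ that is $M$-spread in $G-S$. They can be computed in time $\Oof_{r,s,t}(|A|\cdot\|G\|)$.
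\end{lemma}
\begin{proof}
If $r=0$, then $A$ itself is $M$-spread, so let $r\ge1$. A \emph{frame} of length $j$ for a non-empty set $U$ is a sequence $(x_1,\ell_1),\dots,(x_j,\ell_j)$ such that
\begin{itemize}
\item $x_1,\dots,x_j$ are distinct vertices outside $U$,
\item $\ell_1,\dots,\ell_j$ are integers with $1\le\ell_1\le\dots\le\ell_j\le r$, and
\item for each $i$, every $u\in U$ is at distance at most $\ell_i$ from $x_i$ in $G-\{x_1,\dots,x_{i-1}\}$.
\end{itemize}
The \emph{type} of the frame is $(\ell_1,\dots,\ell_s)$, where we put $\ell_i=r+1$ for $i>j$. A type is a non-decreasing sequence of length $s$ over $\{1,\dots,r+1\}$, so there are $b$ types. We order them lexicographically.

\begin{claim}
Let $(x_1,\ell_1),\dots,(x_{s+1},\ell_{s+1})$ be a frame for $U$, where $|U|\ge\gamma$. There are $U'\subseteq U$ with $|U'|\ge|U|/\gamma$, an index $k\le s+1$ and a vertex $y$ such that
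\[(x_1,\ell_1),\dots,(x_{k-1},\ell_{k-1}),(y,\ell_k-1)\]
is a frame for $U'$.
\end{claim}

To prove the claim, fix for every $u\in U$ and $i\le s+1$ a path $P_{u,i}$ of length at most $\ell_i$ from $u$ to $x_i$ in $G-\{x_1,\dots,x_{i-1}\}$. Let
\[Y_u=\bigcup_{i\le s+1}\big(V(P_{u,i})\setminus\{x_i\}\big).\]
Then $u\in Y_u$ and $|Y_u|\le(s+1)r$. Take a maximal family of pairwise disjoint sets $Y_u$ that avoid $x_1,\dots,x_{s+1}$. It has fewer than $t$ members, since otherwise we would have an $(s+1,t)$-biclique. Let $Z$ consist of $x_1,\dots,x_{s+1}$ and the vertices of these members. Then $Z$ meets every $Y_u$, and $|Z|\le t(r+1)(s+1)$.

By the pigeonhole principle there are $y\in Z$ and $i\le s+1$ such that $y\in V(P_{u,i})\setminus\{x_i\}$ for at least $2|U|/\gamma$ vertices $u$. Let $U'$ be the set of these vertices other than $y$. Then $|U'|\ge2|U|/\gamma-1\ge|U|/\gamma\ge1$. We have $y\notin\{x_1,\dots,x_{i-1}\}$, and every $u\in U'$ is at distance at most $\ell_i-1$ from $y$ in $G-\{x_1,\dots,x_{i-1}\}$. In particular $\ell_i-1\ge1$. Let $k$ be the least index with $\ell_k=\ell_i$. Then $k\le i$, and $\ell_{k-1}\le\ell_k-1$ if $k>1$. So $U'$, $k$ and $y$ are as claimed.

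\medskip
We now proceed in rounds, starting with $U=A$ and the empty frame. At the start of each round we have a set $U\subseteq A$ with a frame of length at most $s$. Let $S$ be the set of vertices of the frame. If $U$ is $M$-spread in $G-S$, we stop. Otherwise, provided that $|U|\ge2\gamma^rM$, we find a subset of $U$ of size at least $|U|/(2\gamma^rM)$ that has a frame of length at most $s$ and of strictly smaller type, as follows.

Choose $v$ with $|N_r^{G-S}(v)\cap U|>|U|/M$, and let $U_1=(N_r^{G-S}(v)\cap U)\setminus\{v\}$. Then $|U_1|\ge|U|/(2M)\ge\gamma^r$, and appending $(v,r)$ to the frame gives a frame for $U_1$. If its length is at most $s$, then one entry of the type has dropped from $r+1$ to $r$, and the round is complete.

If its length is $s+1$, then the type is unchanged, and we apply the claim repeatedly. An application with $k=s+1$ keeps the length and the type and decreases $\ell_{s+1}$ by one. As $\ell_{s+1}$ starts at $r$ and stays positive, this happens at most $r-1$ times. Hence one of the first $r$ applications has $k\le s$. It yields a frame of length at most $s$ and of smaller type. The set has size at least $\gamma$ before each of these applications, and it shrinks by a factor of at most $\gamma^r$ in total. This completes the round.

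After $i$ rounds we have $|U|\ge(2\gamma^rM)^{b-i}$, so the size condition holds as long as $i<b$. Completing $b$ rounds would produce $b+1$ distinct types. Hence we stop earlier. Each round needs $\Oof_{r,s}(|A|)$ breadth-first searches and at most $r$ greedy choices of a family of disjoint sets, which gives the running time.
\end{proof}

\section{Explicit Bounds on Uniform Quasi-Wideness}\label{sec:explicit}

In this section we prove Theorems~\ref{thm:explicit} and~\ref{thm:local}. We have to find a large $d$-independent subset of a spread set. The idea is that short paths between the elements of a small random sample rarely come close to other sampled elements, and so they form a shallow minor.

\begin{lemma}\label{lem:sample}
Let $U$ be $M$-spread in a graph $H$.
\begin{enumerate}
\item Let $k\ge2$ and $M\ge2(d+1)k$. If every $k$-vertex graph with a short model in $H$ has at most $\rho k$ edges, then $U$ contains a $d$-independent set of size at least $k/(8\rho+1)$. Such a set can be computed in time $\Oof(|U|\cdot\|H\|)$.
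\item Let $t\ge2$ and $M\ge4(d+1)m^{2t-2}$. If $K_t$ has no short model in $H$, then $U$ contains a $d$-independent set of size $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $n=|U|$, and let $\Gamma$ be the graph on $U$ in which distinct vertices are adjacent if their distance in $H$ is at most $d$. For every edge $aa'$ of $\Gamma$ fix an $a$--$a'$ path $P_{aa'}$ in $H$ of length at most $d$. It has at most $2r+2$ vertices, so we can split it into disjoint paths $Q_{a,a'}\ni a$ and $Q_{a',a}\ni a'$ of length at most $r$.

For $W\subseteq U$, call an edge $aa'$ of $\Gamma[W]$ \emph{private} if no vertex of $W\setminus\{a,a'\}$ is within distance $r$ of $P_{aa'}$. Let $\Gamma_W$ be the graph on $W$ formed by the private edges. For $a\in W$ let $X_a$ consist of $a$ and the vertices of all $Q_{a,a'}$ with $aa'$ private.

These sets are pairwise disjoint. Indeed, $Q_{a,a'}$ contains no vertex of $W$ other than $a$. If $Q_{a,a'}$ meets $Q_{u,u'}$ with $u\ne a$, then privacy of the two edges gives $u=a'$ and $a=u'$, but the two parts of $P_{aa'}$ are disjoint. Hence the sets $X_a$ are a short model of $\Gamma_W$.

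At most $(d+1)n/M$ elements of $U$ are within distance $r$ of $P_{aa'}$. Let $W$ be a uniformly random subset of $U$ of a given size $w$, where $2\le w\le n$. Conditioned on $a,a'\in W$, any other element lies in $W$ with probability at most $w/n$. Therefore
\begin{equation}\label{eq:private}
\Pr[\,aa'\text{ is not private}\mid a,a'\in W\,]\le(d+1)w/M.
\end{equation}

(1) Take $w=k$, which is possible as $k\le M\le n$. By~\eqref{eq:private},
\[\rho k\;\ge\;\mathbb E\,|E(\Gamma_W)|\;\ge\;\frac12\,|E(\Gamma)|\cdot\frac{k(k-1)}{n(n-1)}.\]
So $\Gamma$ has average degree at most $4\rho(n-1)/(k-1)\le8\rho n/k$. By Tur\'an's theorem it has an independent set of size at least $n/(1+8\rho n/k)\ge k/(1+8\rho)$. We can compute $\Gamma$ by $n$ breadth-first searches, and the minimum degree greedy algorithm attains Tur\'an's bound.

(2) Let $k=m^{t-1}$ and $w=2k$. By~\eqref{eq:private}, the expected number of edges of $\Gamma[W]$ that are not private is at most $4(d+1)k^3/M\le k$. Fix a set $W$ with at most $k$ such edges and delete one end of each. This leaves a set $W'$ of at least $k$ vertices such that $\Gamma[W']$ is a subgraph of $\Gamma_W$, and hence contains no $K_t$. Since $k\ge\binom{m+t-2}{t-1}$, the Erd\H{o}s--Szekeres bound on Ramsey numbers gives an independent set of size $m$ in $\Gamma[W']$.
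\end{proof}

To bound $\rho$ we use the following result.

\begin{theorem}[Janzer~{\cite[Theorem 1.6]{Jan}}]\label{thm:janzer}
For all $t,j\ge1$, every $k$-vertex graph that does not contain the $(2j-1)$-subdivision of $K_t$ as a subgraph has $\Oof_{t,j}(k^{1+1/(2j)})$ edges.
\end{theorem}

Call $\mu\colon\N\to\N$ a \emph{threshold} for $\C$ if, for every subgraph $H$ of a graph in $\C$, every set that is $\mu(m)$-spread in $H$ has a subset of size $m$ that is $d$-independent in $H$.

\begin{lemma}\label{lem:threshold}
A class $\C$ has a threshold of order
\begin{enumerate}
\item $\Oof(m)$, if it has bounded expansion;
\item $\Oof_{d,t,j}(m^{2j/(2j-1)})$, if $K_t\not\minor_{jd}G$ for all $G\in\C$;
\item $\Oof(m^{1+\delta})$ for every fixed $\delta>0$, if it is nowhere dense;
\item $\Oof_d(m^{2t-2})$, if $t\ge2$ and $K_t$ has no short model in any graph in $\C$.
\end{enumerate}
\end{lemma}
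\begin{proof}
Item~1 is Lemma~\ref{lem:sample}(1) with constant $\rho$. Item~4 is Lemma~\ref{lem:sample}(2). Item~3 follows from item~2 by taking $j$ large.

For item~2, suppose that the $(2j-1)$-subdivision of $K_t$ has a short model $(X_a)$ in $G$. Let $aa'$ be an edge of $K_t$. Concatenating the $2j$ paths that represent it gives an $a$--$a'$ walk of length at most $2jd$. The walk has an initial part in $X_a$, a middle part in the sets of the subdivision vertices of $aa'$, and a final part in $X_{a'}$. Shortcut the middle part to obtain a path. Add to $X_a$ those vertices of the middle part that are at distance at most $jd$ from $a$ along this path, and add the others to $X_{a'}$. Doing this for all edges of $K_t$ shows $K_t\minor_{jd}G$.

So, under the assumption of item~2, no graph with a short model contains this subdivision. By Theorem~\ref{thm:janzer} we can apply Lemma~\ref{lem:sample}(1) with $\rho=\Oof_{t,j}(k^{1/(2j)})$, and then $k/(8\rho+1)\ge m$ for some $k=\Oof_{t,j}(m^{2j/(2j-1)})$.
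\end{proof}

Lemma~\ref{lem:spread} with $M=\mu(m)$ now gives the following bound.

\begin{corollary}\label{cor:upper}
If $\mu$ is a threshold for $\C$ and no graph in $\C$ contains an $(s+1,t)$-biclique, then $N_\C(d,s,m)=\Oof_{r,s,t}\big(\mu(m)^{\binom{r+s}{r}}\big)$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
In both cases $K_t\not\minor_rG$ for all $G\in\C$. Hence no graph in $\C$ contains a short model of $K_t$ or, by Lemma~\ref{lem:obstructions}(2), a $(t-1,t)$-biclique. Apply Corollary~\ref{cor:upper} with $s=t-2$ and the threshold from item~2, respectively item~4, of Lemma~\ref{lem:threshold}. The running time is given by Lemmas~\ref{lem:spread} and~\ref{lem:sample}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We may assume that $\C$ contains a graph with a vertex, so that $t\ge2$. By Lemma~\ref{lem:obstructions}(1), no graph in $\C$ contains an $(s+1,t)$-biclique or a short model of $K_t$. Apply Corollary~\ref{cor:upper} with the threshold from Lemma~\ref{lem:threshold}(4).
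\end{proof}

\section{The Exact Degree of the Margin}\label{sec:exact}

We now prove Theorem~\ref{thm:main}. Fix a nowhere dense class $\C$ with arbitrarily large graphs.

\paragraph{Clusters.}
An \emph{$(r,K)$-cluster of height $h$} in $G$ is a pair $(X,L)$ with $L\subseteq X\subseteq V(G)$, defined recursively. The elements of $L$ are its \emph{leaves}, and clusters are \emph{disjoint} if their sets $X$ are.
\begin{itemize}
\item For $h=0$, the set $X=L$ consists of a single vertex.
\item For $h\ge1$, there are $K$ disjoint $(r,K)$-clusters $(X_i,L_i)$ of height $h-1$ with $X_i\subseteq X$ and $L=\bigcup_iL_i$. Moreover, there is a \emph{hub} $v\in X$ such that every leaf is at distance at most $r$ from $v$ in $G[X]$.
\end{itemize}
We omit $r$ unless it varies. A $K$-cluster of height $h$ has $K^h$ leaves, and it contains a $K'$-cluster of height $h$ for every $K'\le K$. Call it \emph{small} if $|X|\le(1+hr)K^h$. If we take $K$ disjoint small clusters of height $h-1$ and add a path of length at most $r$ from each leaf to a common hub, we obtain a small cluster of height $h$. By induction, every cluster contains a small one with the same leaves.

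\begin{definition}\label{def:e}
Let $e$ be the largest integer such that for every $K$ some graph in $\C$ contains $K$ disjoint $K$-clusters of height $e-1$.
\end{definition}

The value $1$ has this property. The next lemma shows that there is a largest such value and proves the lower bound of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:lower}\leavevmode
\begin{enumerate}
\item Let $(X,L)$ be a $K$-cluster of height $h$ in $G$, and let $B\subseteq L\setminus S$ be $d$-independent in $G-S$. Then $|B|\le1+h(K-1)|S\cap X|$.
\item We have $e\le\binom{r+\sigma}{r}$, and $N_\C(d,s,m)\ge\Phi(s,m)/(3(2e)^{e-1})$ for all $s\ge0$ and $m\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The case $h=0$ is trivial, so let $h\ge1$. If $S\cap X=\emptyset$, then any two leaves are at distance at most $2r\le d$ in $G-S$, and so $|B|\le1$. Otherwise, summing the induction hypothesis over the $K$ disjoint subclusters gives
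\[|B|\le K+(h-1)(K-1)|S\cap X|\le1+h(K-1)|S\cap X|.\]

(2) Suppose that for every $K$ some graph in $\C$ contains $K$ disjoint $K$-clusters of height $h$. Let $m\ge2$, $p=\lfloor m/2\rfloor$ and $K=\lceil m/(2(h+1)(s+1))\rceil$. Some graph in $\C$ contains $p$ disjoint $K$-clusters of height $h$. Let $A$ be the set of their leaves. By~(1), after deleting at most $s$ vertices, a $d$-independent subset of $A$ has size at most $p+h(K-1)s<m$. Hence
\[N_\C(d,s,m)\ge pK^h\ge\frac m3\left(\frac{\lceil m/(s+1)\rceil}{2(h+1)}\right)^h.\]
The resulting bound is trivial for $m=1$. On the other hand, Corollary~\ref{cor:upper} and Lemma~\ref{lem:threshold}(3) give $N_\C(d,\sigma,m)=\Oof\big(m^{(1+\delta)\binom{r+\sigma}{r}}\big)$ for every $\delta>0$. Thus $h+1\le\binom{r+\sigma}{r}$. Taking $h=e-1$ gives both statements.
\end{proof}

\paragraph{A constant number of deletions.}
Fix $K$ and $t$ such that no graph in $\C$ contains $K$ disjoint $K$-clusters of height $e$ or a $(\sigma+1,t)$-biclique. Let $z=(1+er)K^{e+1}$. Fix $\delta$ with $0<\delta\le1/e$, or $\delta=0$ if $\C$ has bounded expansion. Let $\mu(m)=\Oof(m^{1+\delta})$ be the threshold from Lemma~\ref{lem:threshold}. In the rest of this section, implicit constants depend only on $\C$, $d$ and $\delta$.

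\begin{lemma}\label{lem:dichotomy}
Let $H$ be a graph, let $0\le h\le e$ and $M\ge1$, and let $U\subseteq V(H)$ have size at least $z(2M)^h$. In time $\Oof(|U|\cdot\|H\|)$ we can find
\begin{enumerate}
\item[(a)] a set $S$ with $|S|\le hz$ and a subset of $U\setminus S$ that is $M$-spread in $H-S$, or
\item[(b)] $K$ disjoint small $K$-clusters of height $h$ in $H$ with all leaves in $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $h$. For $h=0$ we have $|U|\ge K$, which gives~(b).

Let $h\ge1$. We look for the clusters one at a time. Suppose that fewer than $K$ have been found, and let $Z$ be the union of their vertex sets. Then $|Z|\le z\le|U|/2$. If $U\setminus Z$ is $M$-spread in $H-Z$, then (a) holds. Otherwise there is a vertex $v$ such that $U'=N_r^{H-Z}(v)\cap U$ has size at least $|U|/(2M)\ge z(2M)^{h-1}$.

Apply the induction hypothesis to $U'$ in $H-Z$. Outcome~(a) gives outcome~(a) for $U$, after adding $Z$ to the deleted set. In outcome~(b), we join all leaves to $v$ by paths of length at most $r$ in $H-Z$. This gives a further small cluster of height $h$, disjoint from the previous ones.

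The recursion makes a bounded number of calls, and each call performs $\Oof(|U|)$ breadth-first searches.
\end{proof}

\begin{lemma}\label{lem:constant}
There is a constant $c_0$ with the following property. Let $H$ be a subgraph of a graph in $\C$, let $0\le h\le e$ and $q\ge1$, and let $U\subseteq V(H)$ have size at least $c_0q^{(1+\delta)h}$. If $H$ does not contain $K$ disjoint $K$-clusters of height $h$ with leaves in $U$, then $U$ has a $(\sigma,q)$-scattering in $H$, and one can be computed in time $\Oof(|U|\cdot\|H\|)$.
\end{lemma}
\begin{proof}
Let $q'=2^{ez}\max(q,t)$ and $M=\mu(q')=\Oof(q^{1+\delta})$. For large enough $c_0$, Lemma~\ref{lem:dichotomy} applies and must give outcome~(a). By the choice of $\mu$ we obtain an $(ez,q')$-scattering of $U$. Lemma~\ref{lem:budget} turns it into a $(\sigma,q)$-scattering. The last two steps take time $\Oof(|U|\cdot\|H\|)$, by Lemma~\ref{lem:sample}(1) and because the sets $\pi(a)$ in Lemma~\ref{lem:budget} are found by breadth-first search.
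\end{proof}

For $h=e$ the assumption on clusters always holds. This gives the algorithm of Theorem~\ref{thm:main} and the bound
\begin{equation}\label{eq:constant}
N_\C(d,\sigma,m)=\Oof(m^{(1+\delta)e}).
\end{equation}

\paragraph{An arbitrary number of deletions.}
To make use of a larger $s$, we apply Lemma~\ref{lem:constant} in almost $s$ places that are far from each other. To find these places we use two known facts.

The first concerns weak colouring numbers. Given a linear order on $V(H)$, let $W_R(a)$ be the set of vertices $x$ for which there is an $a$--$x$ path of length at most $R$ whose least vertex is $x$. The number $\wcol_R(H)$ is the minimum of $\max_a|W_R(a)|$ over all orders. For fixed $R$ and $\eta>0$, the subgraphs $H$ of graphs in a nowhere dense class satisfy $\wcol_R(H)=\Oof(|V(H)|^\eta)$~\cite{NO11}. On a class of bounded expansion, $\wcol_R(H)$ is bounded~\cite{Zhu}.

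The second is the theorem of Bollob\'as~\cite{Bol}. If $P_1,\dots,P_\ell$ are sets of size at most $p$, and $S_1,\dots,S_\ell$ are sets of size at most $k$, and $P_i\cap S_j=\emptyset$ exactly when $i=j$, then $\ell\le\binom{p+k}{p}$.

\begin{lemma}\label{lem:light}
Let $R=2r+d$. There is a constant $c_1\ge1$ such that for every $G\in\C$, every set $A\subseteq V(G)$ of size $n$ and every integer $k$ with $1\le k\le n$, there is a set $S$ with $|S|\le k$ and
\[|N_R^{G-S}(a)\cap A|\le c_1n^{1+\delta}/k\qquad\text{for all }a\in A\setminus S.\]
\end{lemma}
\begin{proof}
For distinct $a,a'\in A$, choose an inclusion-wise minimal family of $a$--$a'$ paths of length at most $R$ with the following property: every set of at most $k$ vertices that meets all paths of the family meets all $a$--$a'$ paths of length at most $R$. By minimality, for each member there is a set of at most $k$ vertices that misses it and meets all other members. So the family has at most $\binom{k+R+1}{R+1}$ members.

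Let $G'$ be the subgraph formed by $A$ and all chosen paths. It has $\Oof(n^{R+3})$ vertices. Hence it has an order in which all sets $W_R(a)$ have size at most $w$, for some $w=\Oof(n^{\delta/2})$. Let $S$ be the set of vertices that lie in $W_R(a)$ for more than $wn/k$ elements $a\in A$. Then $|S|\le k$.

Let $a\in A\setminus S$ and $a'\in N_R^{G-S}(a)\cap A$. By the choice of the families, $G'-S$ contains an $a$--$a'$ path of length at most $R$. Its least vertex lies in $(W_R(a)\cap W_R(a'))\setminus S$. Given $a$, there are at most $w$ choices for this vertex, and then at most $wn/k$ choices for $a'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the upper bound in item~2 remains. Let $s\ge\sigma$ and $G\in\C$, and let $A\subseteq V(G)$ be a set of size $n$ with no $(s,m)$-scattering. We show that $n=\Oof(m^{\beta\delta}\Phi(s,m))$, where $\beta$ depends only on $e$. The theorem follows by choosing $\delta\le\epsilon/\beta$.

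By~\eqref{eq:constant} we have $n=\Oof(m^{(1+\delta)e})$, and in particular $n=\Oof(m^{e+1})$. Let $s_1=4(z+\sigma)$. If $\min(s,m)<s_1$, then $\Phi(s,m)\ge(m/s_1)^e$ and we are done. If $s>m$, we may replace $s$ by $m$, which does not change $\Phi$. If $n<2m$, we are done as well. So assume
\[s_1\le s\le m\le n/2.\]

Let $Z$ be the union of a maximal family of disjoint small $K$-clusters of height $e$ in $G$. Then $|Z|\le z\le s/4$, and $G-Z$ contains no $K$-cluster of height $e$. Let $k=\lfloor s/4\rfloor$, let $S_0$ be the set given by Lemma~\ref{lem:light}, and let $H=G-(Z\cup S_0)$. As $H$ contains no $K$-cluster of height $e$, we have:
\begin{itemize}
\item[$(*)$] there is no $v\in V(H)$ such that $H$ contains $K$ disjoint $K$-clusters of height $e-1$ with leaves in $N_r^H(v)$.
\end{itemize}
Put
\[\lambda=c_1n^\delta,\qquad p=\left\lceil\frac{k}{4\lambda(\sigma+1)}\right\rceil,\qquad q=\left\lceil\frac{2m}{p}\right\rceil.\]
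Then $(p-1)\lambda n/k\le n/4$ and $p\sigma\le k+\sigma\le s/2$, and $q=\Oof(n^\delta m/s)$.

Let $A_1=A\cap V(H)$, so that $|A_1|\ge n-s/2\ge3n/4$. For $i=1,\dots,p$ we define sets $U_i$ and $A_{i+1}$ such that $|A_i\setminus A_{i+1}|\le\lambda n/k$. This ensures $|A_i|\ge n/2$ for all $i\le p$. The set $A_i$ is not $\mu(m)$-spread in $H$, since otherwise $A$ would have an $(s,m)$-scattering. Hence there is a vertex $v_i$ such that
\[U_i:=N_r^H(v_i)\cap A_i\quad\text{satisfies}\quad|U_i|>\frac{n}{2\mu(m)}.\]
Pick $a_i\in U_i$ and let $A_{i+1}=A_i\setminus N_R^H(a_i)$. By the choice of $S_0$, this removes at most $\lambda n/k$ elements. Since $U_i\subseteq N_{2r}^H(a_i)$ and $R=2r+d$, the sets $U_1,\dots,U_p$ are pairwise at distance greater than $d$ in $H$.

Suppose that every $U_i$ has a $(\sigma,q)$-scattering $(S_i,B_i)$ in $H$. Let
\[S=Z\cup S_0\cup S_1\cup\dots\cup S_p,\qquad B=(B_1\cup\dots\cup B_p)\setminus S.\]
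Then $|S|\le s/4+s/4+p\sigma\le s$ and $|B|\ge pq-p\sigma\ge2m-s/2\ge m$. Moreover, $B$ is $d$-independent in $G-S$. This contradicts the choice of $A$.

So some $U_i$ has no $(\sigma,q)$-scattering in $H$. By $(*)$ and Lemma~\ref{lem:constant} with $h=e-1$, we get $|U_i|<c_0q^{(1+\delta)(e-1)}$. Therefore
\[n=\Oof\Big(m^{1+\delta}\,(n^\delta m/s)^{(1+\delta)(e-1)}\Big).\]
We have $n=\Oof(m^{e+1})$, $\delta\le1$ and $m/s\le m$. So the right-hand side is $\Oof(m^{1+\beta\delta}(m/s)^{e-1})$ with $\beta=e+2(e^2-1)$. Finally, $m/s\le2\lceil m/(s+1)\rceil$.
\end{proof}

\section{Tight Bounds on Minor Closed Classes}\label{sec:classes}

We first show that the bound $e\le\binom{r+\sigma}{r}$ is attained. The construction is that of Grohe et al.~\cite{GKRSS}, which Nadara et al.~\cite{Nad} used for their lower bound. We include it to check that it yields clusters.

\begin{lemma}\label{lem:treewidth}
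For all $k,r\ge0$ and $K\ge1$ there is a graph $G_{k,r}$ of treewidth at most $k$ that contains an $(r,K)$-cluster of height $\binom{r+k}{k}-1$.
\end{lemma}
\begin{proof}
If $k=0$ or $r=0$, take a single vertex. Otherwise start with $G_{k,r-1}$ and its $(r-1,K)$-cluster. For every leaf $a$ of this cluster, add $K$ new copies of $G_{k-1,r}$ and make $a$ adjacent to all their vertices. Let $D_a$ consist of $a$ and these copies. It induces a graph of treewidth at most $k$ that meets the rest of the graph only in $a$. Hence the resulting graph $G_{k,r}$ has treewidth at most $k$.

The set $D_a$ is an $(r,K)$-cluster of height $h=\binom{r+k-1}{k-1}$ with hub $a$, and its leaves are adjacent to $a$. Let $(X,L)$ be a cluster of height $i$ in the recursive decomposition of the cluster of $G_{k,r-1}$. By induction on $i$, the set $X\cup\bigcup_{a\in L}D_a$, with the leaves of these sets $D_a$, is an $(r,K)$-cluster of height $i+h$. Indeed, disjointness is preserved, and the new leaves are at distance at most $(r-1)+1$ from the old hub. The total height is $\binom{r+k-1}{k}-1+h=\binom{r+k}{k}-1$.
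\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
All three classes exclude a fixed minor, and so have bounded expansion~\cite{NObook}. Put $k=t-2$ in the second case and $k=2$ in the third. In each case the class contains all graphs of treewidth at most $k$. Taking disjoint copies of $G_{k,r}$ shows $e\ge\binom{r+k}{r}$.

We also have $\sigma\le k$. In the first two cases $K_{k+2}$ is an excluded minor, and we apply Lemma~\ref{lem:obstructions}(2). In the third case, a $(3,\ell)$-biclique gives a $K_{3,\ell}$ minor, and $K_{3,\ell}$ does not embed in a fixed surface if $\ell$ is large. Hence
\[\binom{r+k}{r}\le e\le\binom{r+\sigma}{r}\le\binom{r+k}{r}.\]
As $r\ge1$, this forces $\sigma=k$.
\end{proof}

In contrast to these classes, a general nowhere dense class can require an error term in Theorem~\ref{thm:main}, even for constant $s$.

\begin{proposition}\label{prop:sharp}
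Let $d$ be odd and let $g(m)=m^{o(1)}$. There is a nowhere dense class $\C$ such that for every fixed $s$ we have $N_\C(d,s,m)\ge m^eg(m)$ for infinitely many $m$.
\end{proposition}
\begin{proof}
Erd\H{o}s~\cite{Erd} proved that for every $i\ge3$ there is $\eta>0$ such that, for all large $k$, there is a graph with girth greater than $i$, independence number at most $k$, and at least $k^{1+\eta}$ vertices. For each $i$ choose such a graph $F_i$, with $k=k_i$ so large that
\[|V(F_i)|\cdot k^r\ge(ik)^{r+1}g(ik).\]
Obtain $G_i$ by making every vertex of $F_i$ the root of a new complete $k$-ary tree of depth $r$, and let $\C=\{G_i:i\ge3\}$. The girth of $G_i$ tends to infinity. Hence, for each depth, only finitely many $G_i$ have $K_3$ as a minor at that depth, so $\C$ is nowhere dense. Likewise, only finitely many $G_i$ contain a $(2,2)$-biclique. Thus $\sigma\le1$ and $e\le r+1$.

Let $A$ be the set of leaves of the trees in $G_i$, let $|S|\le s$, and let $B\subseteq A\setminus S$ be $d$-independent in $G_i-S$. Each tree is a $k$-cluster of height $r$. By Lemma~\ref{lem:lower}(1), the trees that meet $S$ contain at most $s(1+rk)$ elements of $B$ in total, and every other tree contains at most one. Since $d=2r+1$, the roots of the trees that meet $B$ and avoid $S$ are independent in $F_i$. So $|B|\le k+s(1+rk)$, which is less than $ik$ for large $i$. For $m=ik$ we obtain $N_\C(d,s,m)>|A|\ge m^{r+1}g(m)$.
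\end{proof}

\section{Conclusion}

At every distance, the margin of a nowhere dense class is determined, up to a factor $m^{o(1)}$, by two integers. Bicliques determine how many vertices must be deleted, and clusters determine the degree. On classes of bounded expansion the description is exact up to a constant factor.

Two questions remain open. First, if $K_t$ is excluded only at depth $d$, we have located the best degree between $\binom{r+t-2}{r}$ and twice this number, but we have not determined it. For arbitrary classes, as in Theorem~\ref{thm:local}, the corresponding question includes the growth of the off-diagonal Ramsey numbers, since $N_\C(1,0,m)=R(t,m)$ for the class of $K_t$-free graphs. Second, the constants in Theorem~\ref{thm:main} depend on the number $K$ fixed in Section~\ref{sec:exact}, for which we give no general bound. It would be interesting to compute $e$ and $K$ from a list of excluded minors.

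\end{document}
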